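# A short proof of the minimum degree threshold for Hamiltonicity after adding a random 2-factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draganić and Keevash proved that if an $n$-vertex graph $G$ has minimum degree at least $(1+\varepsilon)\sqrt{n\log n/2}$, then its union with a random 2-factor is Hamiltonian with high probability. We give a short proof that uses only the inequalities of Chebyshev and Chernoff and a greedy choice. The same argument locates the threshold to within $O(\sqrt n)$. The threshold is $\sqrt{n\log n/2}$ for a random permutation, but $\frac12\sqrt{n\log n}$ for a uniformly random 2-regular graph.

## 1. Introduction

Let $G$ be a graph on $V=[n]$ and let $F$ be a random 2-factor on $V$. What minimum degree $\delta(G)$ guarantees that $G\cup F$ is Hamiltonian with high probability (whp)?

Espuny Díaz and Girão [3] showed that $n^{3/4+o(1)}$ suffices and that $\frac15\log n$ does not. The best previous result is due to Draganić and Keevash [2, Theorem 1.1]: minimum degree $(1+\varepsilon)\sqrt{n\log n/2}$ suffices. They also used a complete bipartite graph to give a matching lower bound, on which we comment below. I know of no other proof of their theorem. The case of regular or nearly regular $G$, studied in [2, 4], is a different problem and is not treated here.

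### Results

We treat two models together, distinguished by a parameter $\theta$.

* **Permutation model** ($\theta=1$). The edges of $F$ are $v\pi(v)$ for $v\in V$, where $\pi$ is a uniformly random permutation of $V$.
* **Pairing model** ($\theta=\frac12$). Each vertex has two half-edges, and the $2n$ half-edges are paired uniformly at random.

Loops and double edges count as cycles of lengths 1 and 2. In both models the probability that $F$ is simple tends to a positive constant. The pairing model conditioned on being simple is the uniformly random 2-regular graph $G_{n,2}$. (For these standard facts see [1] and [5, Chapter 9].) Hence every whp statement below remains true after conditioning on $F$ being simple. In particular, it holds for $G_{n,2}$ with $\theta=\frac12$.

Throughout, put
$$\mu=\tfrac{\theta}{2}\log n .$$

**Theorem 1.** *Fix $\varepsilon>0$. If $\delta(G)\ge(1+\varepsilon)\sqrt{\mu n}$, then whp $G\cup F$ is Hamiltonian.*

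Since $\theta\le1$, this contains the theorem of Draganić and Keevash, both for $G_{n,2}$ and for permutations. Section 2 gives the whole proof. Section 3, which is not needed for Theorem 1, adds the following refinement.

**Theorem 2.** *Let $\omega=\omega(n)\to\infty$ arbitrarily slowly, with $\omega\le\log\log n$.*

*(a) If $\delta(G)\ge\sqrt{\mu n}+\omega\sqrt n$, then whp $G\cup F$ is Hamiltonian.*

*(b) If $G=K_{d,n-d}$ with $d=\lfloor\sqrt{\mu n}-\omega\sqrt n\rfloor$, then whp $G\cup F$ is not Hamiltonian.*

### What is new

**A simpler proof.** As in [2], we first string the long cycles of $F$ into a path. The difficult part of [2] is absorbing the short cycles, which is done there by successive Pósa rotations. Each rotation reverses part of the path, so whether an edge is usable depends on all earlier steps. To handle this, [2] counts candidate edges in both orientations using Talagrand's inequality for permutations, and shows that they form a matching. It then treats separately the "twin" edges that work in both orientations, and exposes the orientations of the other edges adaptively.

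We instead insert each short cycle *between two consecutive vertices* of the path. This is the classical patching operation, used for example by Karp [6]. Insertions at different edges do not interfere with one another, so none of the steps above is needed. It is enough that each short cycle has more places to go than there are short cycles. A direct comparison with a binomial variable shows that this holds right down to the threshold.

**A sharper threshold.** Theorem 2 reduces the error term from $o(\sqrt{n\log n})$ to $O(\sqrt n)$. It also corrects the constant for $G_{n,2}$. The arXiv version of [2] identifies $G_{n,2}$ with a random permutation conditioned to have no cycles of length 1 or 2. These distributions differ, because a simple 2-factor with $k$ cycles arises from $2^k$ permutations. The upper bound stated in [2] is true in both models, and its lower bound [2, Theorem 1.2] is true for permutations. For the uniform model $G_{n,2}$, however, the threshold is smaller by a factor $\sqrt2$.

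### Conventions

We write $N(v)$ for the neighbourhood of $v$ in $G$. Logarithms are natural, $n$ is large, and all estimates are uniform in $G$. We use Chernoff's bound [5, Theorems 2.1 and 2.10] in the following form. If $B$ is binomial or hypergeometric with mean at least $\lambda>0$, then
$$\mathbb P(B\le j)\le\exp\Big(-\frac{(\lambda-j)^2}{2\lambda}\Big)\qquad(0\le j\le\lambda).$$

## 2. Proof of Theorem 1

We start with a standard count of short cycles.

**Lemma 3.** *Fix $c\in\mathbb R$, and let $S$ be the number of cycles of $F$ of length at most $L=\sqrt n\log^c n$. Then $\mathbb ES=\mu+O(\log\log n)$ and $\operatorname{Var}S=O(\log n)$.*

*Proof.* Follow the cycle through a given vertex, one edge at a time. If it has not closed after $j$ edges, the next edge closes it with probability $1/(n-j)$ in the permutation model and $1/(2n-2j-1)$ in the pairing model. So for $\ell\le L$,
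$$\mathbb P(\text{a given vertex lies on a cycle of length }\ell)=(1+O(L/n))\,\theta/n. \tag{1}$$
Hence $\mathbb ES=(1+O(L/n))h$, where $h=\sum_{\ell\le L}\theta/\ell=\mu+O(\log\log n)$.

Given that a particular cycle of length $\ell\le L$ is present, the rest of $F$ follows the same model on $n-\ell$ vertices. Therefore $\mathbb E[S(S-1)]=(1+O(L/n))h^2$, and $\operatorname{Var}S=h+o(1)$. ∎

Now suppose that $\delta(G)\ge d$, and set the parameters as follows:
$$d=(1+\varepsilon)\sqrt{\mu n},\qquad t=\lfloor(1+\varepsilon)\mu\rfloor,\qquad p=\frac dn,\qquad \eta=\frac1{\log n},\qquad L=\sqrt n\log^3n .$$
Note that $pL=\Theta(\log^{7/2}n)$, so $\eta pL\ge t+1$.

Call a cycle *short* if its length is at most $L$, and *long* otherwise. By Lemma 3 and Chebyshev's inequality, whp $F$ has fewer than $t$ short cycles. Condition on any cycle lengths $\ell_1\ge\dots\ge\ell_k$ with this property, and let $\ell_1,\dots,\ell_r$ be the long ones. Then
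$$\ell_1+\dots+\ell_r\ge n-tL\ge(1-\eta)n.$$

The distribution of $F$ is invariant under relabelling the vertices. So we may generate $F$ by choosing a uniformly random partition $V=V_1\cup\dots\cup V_k$ with $|V_i|=\ell_i$, and then, independently, a uniformly random directed cycle $C_i$ through each $V_i$. Write $x^+$ for the successor of $x$ on its cycle.

### Step 1. Reveal the partition

Each $|N(v)\cap V_i|$ is hypergeometric with mean at least $p\ell_i$. By Chernoff's bound, with probability at least $1-n^2e^{-\eta^2pL/2}=1-o(1)$,
$$|N(v)\cap V_i|\ge(1-\eta)p\ell_i\ge(1-2\eta)p\ell_i+t+1\qquad\text{for all }v\in V\text{ and }i\le r. \tag{2}$$
Fix a partition satisfying (2).

### Step 2. Reveal one arc of each cycle

For $i=1,\dots,k$ in turn, choose a vertex $a_i\in V_i$ and reveal its predecessor $b_i$ on $C_i$. When $2\le i\le r$, choose $a_i$ in $N(b_{i-1})$, which is possible by (2).

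Deleting the arc $b_ia_i$ from $C_i$ leaves a directed path $P_i$ from $a_i$ to $b_i$ (a single vertex if $\ell_i=1$). By the choice of the $a_i$, the concatenation
$$P=P_1P_2\cdots P_r$$
is a path in $G\cup F$ from $a_1$ to $b_r$.

Condition on all the $a_i$ and $b_i$. The cycles $C_i$ are still independent, and each is uniform subject to containing the arc $b_ia_i$.

### Step 3. Count slots

A *slot* for an ordered pair $(u,v)$ of vertices, possibly equal, is an arc $xx^+$ of one of $P_1,\dots,P_r$ with $x\in N(u)$ and $x^+\in N(v)$. Put $\lambda=(1-5\eta)d^2/n$, and note that $\lambda\ge t$.

**Claim.** *For each fixed pair $(u,v)$, the number $X$ of its slots satisfies*
$$\mathbb P(X<j)\le\exp\Big(-\frac{(\lambda-j)^2}{2\lambda}\Big)\qquad(0\le j\le t). \tag{3}$$

*Proof.* Go through the vertices $x\in N(u)\cap(V_1\cup\dots\cup V_r)$ other than $b_1,\dots,b_r$ in a fixed order, revealing $x^+$ each time. Call such a trial a *success* if $x^+\in N(v)$. Then $X$ is the number of successes. By (2), the number of trials is
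$$m\ge\sum_{i\le r}(1-2\eta)p\ell_i\ge(1-3\eta)d .$$

Consider the trial at some $x\in V_i$, and suppose there have been fewer than $t$ successes so far. The arcs already revealed divide $V_i$ into directed paths, where single vertices count as paths. One of these paths ends at $x$. All cyclic orders of the paths are equally likely, so $x^+$ is uniformly distributed over the first vertices of the other paths.

These first vertices include all of $N(v)\cap V_i$, except possibly

* the vertex $a_i$,
* the first vertex of the path ending at $x$, and
* one vertex for each earlier success.

There are at most $t+1$ exceptions. So by (2), at least $(1-2\eta)p\ell_i$ of these first vertices lie in $N(v)$; in particular, other paths do exist. As there are at most $\ell_i$ paths, the trial succeeds with conditional probability at least $q=(1-2\eta)p$.

This bound holds for every history with fewer than $t$ successes. Hence $\mathbb P(X<j)\le\mathbb P(\operatorname{Bin}(m,q)<j)$ for all $j\le t$. Since $mq\ge\lambda$, Chernoff's bound gives (3). ∎

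### Step 4. Choose slots greedily

Consider the pairs
$$(b_r,a_1)\qquad\text{and}\qquad(a_i,b_i)\quad(r<i\le k). \tag{4}$$
There are at most $t$ of them, and they were fixed in Step 2. Since $\lambda=(1+\varepsilon+o(1))t$, the Claim shows that each has fewer than $t$ slots with probability at most $e^{-\Omega(t)}=o(1/t)$. So whp each has at least $t$ slots, and we can greedily assign distinct slots to the pairs.

Let $xx^+$ be the slot assigned to $(b_r,a_1)$. Follow $P$ from $a_1$ to $x$, move to $b_r$, follow $P$ backwards to $x^+$, and return to $a_1$. This is a cycle in $G\cup F$ with vertex set $V(P)$, and it contains every edge of $P$ other than possibly $xx^+$.

For each $i>r$, let $yy^+$ be the slot assigned to $(a_i,b_i)$, and replace this edge of the cycle by the path $y\,P_i\,y^+$. The new edges $ya_i$ and $b_iy^+$ belong to $G$. Since the slots are distinct, all these replacements can be made at once. The result is a Hamilton cycle of $G\cup F$, which proves Theorem 1. ∎

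## 3. Proof of Theorem 2

### (a) The upper bound

Run the same proof with
$$d=(\sqrt\mu+\omega)\sqrt n,\qquad t=\lfloor\mu+\omega\sqrt\mu\rfloor .$$
By Lemma 3 and Chebyshev's inequality, whp there are still fewer than $t$ short cycles. Now $\lambda=\mu+2\omega\sqrt\mu+\omega^2-O(1)$, so $\lambda\sim t\sim\mu$ and $\lambda-t\ge\omega\sqrt\mu$. Steps 1–3 are unchanged, and (3) gives
$$\mathbb P(X<t)\le e^{-\omega^2/3}=o(1),\qquad \mathbb P(X<t/2)\le e^{-\lambda/8}=o(1/t).$$

Call a pair in (4) *poor* if it has fewer than $t$ slots. By Markov's inequality, whp at most $t/2$ pairs are poor. By a union bound, whp every pair in (4) has at least $t/2$ slots. So the greedy assignment succeeds if we serve the poor pairs first. The Hamilton cycle is then built as in Step 4. ∎

### (b) The lower bound

We follow the argument of [2], keeping track of $\theta$ and of the error terms.

Let $A$ be the part of $G$ of size $d$. Let $Y$ be the number of cycles of $F$ disjoint from $A$. Let $Z$ be the number of edges of $F$ with both ends in $A$, counting loops and multiplicities.

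The graph $(G\cup F)-A=F-A$ has $n-d$ vertices and $n-2d+Z$ edges, so its components are $Y$ cycles and $d-Z$ paths. Deleting $d$ vertices from a Hamiltonian graph leaves at most $d$ components. It therefore suffices to show that whp
$$Z<\mu-\omega\sqrt\mu<Y.$$

For $Y$, take $L=\sqrt n/\log n$ in Lemma 3. By (1), the probability that some cycle of length at most $L$ meets $A$ is $O(dL/n)=o(1)$. Together with Chebyshev's inequality, this gives $Y\ge S>\mu-\omega\sqrt\mu$ whp.

For $Z$, put $z(d,n)=d^2/n$ in the permutation model and $z(d,n)=\binom{2d}2/(2n-1)$ in the pairing model. In both models, counting edges and ordered pairs of edges gives
$$\mathbb EZ=z(d,n)\le d^2/n,\qquad \mathbb E[Z(Z-1)]=z(d,n)\,z(d-1,n-1)\le(\mathbb EZ)^2 .$$
Thus $\operatorname{Var}Z\le\mathbb EZ\le\mu-2\omega\sqrt\mu+\omega^2$. By Chebyshev's inequality, whp $Z<\mu-\omega\sqrt\mu$. ∎
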